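# Maximal ionization in a mean-field approximation of quantum electrodynamics, at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Bogoliubov–Dirac–Fock model, with its exchange term and a smooth ultraviolet cut-off. For every coupling constant $0<\alpha<4/\pi$ and every value of the cut-off, we bound the net charge of any ground state. If the nucleus has charge $Z$ and fixed shape, this net charge is $O(\log Z)$. In particular a nucleus binds only finitely many electrons, and a large number of electrons cannot bind in the vacuum, however strongly it polarises.

## 1 Introduction and main results

### The Dirac operator

We use units in which $\hbar$, $c$ and the bare electron mass equal $1$. The free Dirac operator on $L^2(\mathbb R^3,\mathbb C^4)$ is $D_0=-i\boldsymbol\alpha\cdot\nabla+\beta$, with $\beta=\mathrm{diag}(1,1,-1,-1)$ [Th]. Its spectral projectors on the two half-lines are $P^0_\pm$, and $P^0_-$ describes the Dirac sea. A charge placed in the sea polarises it, and a large charge creates pairs.

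### The BDF model

The Bogoliubov–Dirac–Fock (BDF) model [CI] is the Hartree–Fock approximation of QED without photons. A state is a density matrix $0\le P\le1$, recorded through $Q=P-P^0_-$. As in [GLS, S3], a cut-off $\Lambda>0$ is introduced by setting
$$\mathbf D=D_0(1-\Delta/\Lambda^2),\qquad \omega=|\mathbf D|.$$

Write $Q^{\pm\pm}=P^0_\pm QP^0_\pm$. Let $\mathcal Q$ be the Banach space of self-adjoint $Q$ such that $\omega^{1/2}Q$ is Hilbert–Schmidt and $\omega^{1/2}Q^{\pm\pm}\omega^{1/2}$ are trace-class. The set of states is
$$\mathcal K=\{Q\in\mathcal Q:\ -P^0_-\le Q\le P^0_+\},$$
and the charge of $Q$ is $\mathrm{Tr}_0Q=\mathrm{Tr}(Q^{++}+Q^{--})$. Let $\mathcal C$ be the space of real densities with $\|\nu\|_{\mathcal C}^2=D(\nu,\nu)=4\pi\int|\hat\nu(k)|^2|k|^{-2}dk<\infty$.

We take two facts from [GLS, §2.2]. The density $\rho_Q(x)=\mathrm{tr}\,Q(x,x)$ extends to a continuous linear map $\mathcal Q\to\mathcal C$. Also, $Q^2\le Q^{++}-Q^{--}$ on $\mathcal K$.

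In the presence of an external density $\nu\in\mathcal C$ the energy is
$$\mathcal E^\nu(Q)=\mathrm{Tr}\,\omega^{1/2}(Q^{++}-Q^{--})\omega^{1/2}-\alpha D(\nu,\rho_Q)+\frac\alpha2D(\rho_Q,\rho_Q)-\frac\alpha2\iint\frac{|Q(x,y)|^2}{|x-y|}dx\,dy .$$
Its infimum over the states of charge $q\in\mathbb R$ is $E^\nu(q)$.

### Existence and non-existence of minimizers

For a sharp cut-off, Hainzl, Lewin and Séré proved that binding inequalities give a minimizer, and verified them in two weak-coupling regimes [HLS2]. Sok extended the range of existence [S2] and showed that a single electron binds to its own polarisation cloud [S1]. As noted in [GHLS], the existence theory does not exclude ground states with arbitrarily many electrons.

We know of two non-existence results.

- Sok [S3] proved that $E^0(2)$ has no minimizer when $\alpha$, $\alpha\log\Lambda$ and $1/\Lambda$ are small.
- Gravejat, Lewin and Séré [GLS] treated the *reduced* model, which has no exchange term. For radial $\nu\ge0$ of charge $Z$, and for small $\alpha$, $\alpha\log\Lambda$ and $\alpha D(\nu,\nu)$, they obtained $q\le2Z$ up to corrections. This is the analogue of Lieb's bound [L].

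Much more is known without the Dirac sea. The excess charge is bounded uniformly in $Z$ in Hartree–Fock theory [Sol] and in its pseudo-relativistic version for bounded $\alpha Z$ [DS]. Recent preprints give such bounds for the Schrödinger equation [O] and the Engel–Dreizler functional [BS].

Our main result needs no smallness, sign or symmetry assumption.

**Theorem 1.** *Let $0<\alpha<4/\pi$ and $\Lambda>0$. There is a constant $C=C(\alpha,\Lambda)$ with the following property. Let $\nu\in\mathcal C$ be supported in a ball of radius $R_\nu\ge1$, and let $Z=\int\nu$. If $E^\nu(q)$ has a minimizer, then*
$$|q-Z|\le C\big(R_\nu+\log(1+\|\nu\|_{\mathcal C})\big).\tag{1}$$

Thus an atom or molecule has ground states in only finitely many integer charge sectors. Atoms are asymptotically neutral: $|q-Z|=O(\log Z)$ for a nucleus of fixed shape, and $|q-Z|=O(Z^{1/3})$ for a nucleus of fixed density. Taking $\nu=0$ shows that $E^0(N)$ has no minimizer for $|N|>C$, whatever the size of $\alpha\log\Lambda$.

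**Theorem 2.** *Under the same assumptions on $\alpha,\Lambda,\nu$, the energy $\mathcal E^\nu$ has a global minimizer on $\mathcal K$, the polarised vacuum. Its charge $q_0$ satisfies (1). Moreover there is $c>0$ such that, for every $R_\nu\ge1$, some smooth $\nu\ge0$ with $\|\nu\|_{\mathcal C}^2\le R_\nu$ gives $|q_0-Z|\ge cR_\nu$.*

So the linear dependence on $R_\nu$ is optimal. The theorem also shows that the vacuum screens all but $O(\log Z)$ of the charge of a strong nucleus of fixed shape. Almost complete screening was predicted by Thomas–Fermi arguments [MR]. See [Sa] for rigorous results on pair creation, and [HLS1] for the existence of the vacuum with a sharp cut-off.

**Remark 1.** If the exchange term is deleted, the proofs hold for every $\alpha>0$. Hence (1) is also true in the reduced model.

**Remark 2.** The constant $C$ is not claimed to be uniform as $\alpha\to0$, so (1) does not contain the small-coupling results of [S3, GLS]. We do not treat the sharp cut-off. We also do not know whether the logarithm can be removed.

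We argue by contradiction, assuming that $M=|q-Z|$ is large. A screening construction in the spirit of [ACO] first shows that the energy outside a core of radius $R\ll M$ is $O(M)$. We then cut the minimizer along a plane, send one half to infinity, and average over planes. This idea is due to Frank, Killip and Nam [FKN]; see also [FNV]. The averaged repulsion between the halves is of order $M^2$.

The obstacle is the vacuum. Each half loses the long-range part of its polarisation cloud, and the cost of this loss is not integrable over planes. In the related polaron problem, absence of binding is proved when the repulsion dominates the polarisation [FLST], which we cannot assume here. Our main tool, Lemma 5, restores the missing cloud by a unitary rotation of the sea. The interaction of the halves then becomes the Coulomb repulsion times a constant $z>0$, up to errors whose integral over planes is small compared with $M^2$.

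Section 2 rewrites the energy in a local form. Section 3 states the technical tools, which are proved in Appendices A and B. Section 4 localises the energy of a minimizer, and Section 5 proves Theorem 1. Theorem 2 is proved in Appendix C.

**Notation.** Constants $C$, and those implicit in $\lesssim$, depend only on $\alpha$ and $\Lambda$. The symbol $\|\cdot\|_2$ denotes both the $L^2$ and the Hilbert–Schmidt norm. We write $\langle p\rangle=\sqrt{1+|p|^2}$ and $B_r=B(0,r)$, and we assume $\operatorname{supp}\nu\subset\overline{B}_{R_\nu}$.

## 2 Presentation of the model

### 2.1 The Foldy–Wouthuysen picture

The unitary Fourier multiplier
$$U(p)=\frac{\langle p\rangle+1+\beta\,\boldsymbol\alpha\cdot p}{\sqrt{2\langle p\rangle(\langle p\rangle+1)}}$$
satisfies $U\mathbf DU^*=\beta\omega$ [Th]. From now on $Q$ stands for $UQU^*$, while $\rho_Q$ and $\mathcal E^\nu(Q)$ keep their values. The projectors $P^0_\pm$ become the constant matrices $\Pi_\pm=(1\pm\beta)/2$.

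Split $Q=Q^d+Q^o$ into the parts commuting and anticommuting with $\beta$. For $Q\in\mathcal K$ put
$$\Gamma=\beta Q^d\ge Q^2,\qquad T(Q)=\|\omega^{1/2}\Gamma^{1/2}\|_2^2,\qquad \sigma_Q(x)=\mathrm{tr}\,Q^d(x,x).$$
Then $T$ is the kinetic energy, $\sigma_Q\in L^1$ and $\int\sigma_Q=\mathrm{Tr}_0Q$.

Localisation is simple in this picture. If $0\le\chi\le1$ has bounded derivatives, then $\chi Q\chi\in\mathcal K$ and $\sigma_{\chi Q\chi}=\chi^2\sigma_Q$. A sum of states with disjoint spatial supports is a state. Finally, $\chi Q\chi\to Q$ in $\mathcal Q$ as $\chi$ runs through cut-offs exhausting $\mathbb R^3$ with uniformly bounded derivatives, because $\omega^{1/2}\chi\omega^{-1/2}\to1$ strongly.

Define
$$\|K\|_*=\min\big(\|\omega^{1/2}K\|_2,\|K\omega^{1/2}\|_2\big),\qquad X(K)=\iint\frac{|(U^*KU)(x,y)|^2}{|x-y|}dx\,dy,$$
and let $X(K,K')$ be the associated real bilinear form. Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ gives $X(K)\le\frac\pi2\|K\|_*^2$.

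### 2.2 Polarisation and displacement field

Let $V(p,p')=\int_0^1\nabla U(p'+t(p-p'))\,dt$ and
$$m(p,p')=\tfrac1{2i}\big(V(p,p')U(p)^*-U(p')V(p,p')^*\big).$$
Then $U(p')U(p)^*-1=-i(p-p')\cdot m(p,p')$ and $m(p,p')^*=m(p',p)$.

Since $|\nabla U|\lesssim\langle p\rangle^{-1}$, we have $|m|\lesssim(\langle p\rangle+\langle p'\rangle)^{-1/2}$. Indeed, if $|p-p'|\le\frac12\max(|p|,|p'|)$, the whole segment stays that far from the origin. Otherwise, integrate $\langle\cdot\rangle^{-1/2}$ along it.

The *polarisation* $\mathcal P_K$ is the vector field given by
$$\widehat{\mathcal P_K}(k)=(2\pi)^{-3/2}\int\mathrm{tr}\big[m(p,p-k)\hat K(p,p-k)\big]dp .$$
As $\omega\asymp\langle p\rangle^3$, the Cauchy–Schwarz inequality yields $\|\mathcal P_K\|_2\lesssim\|K\|_*$. Moreover $\mathcal P_{K^*}=\overline{\mathcal P_K}$, and
$$\rho_Q=\sigma_Q-\operatorname{div}\mathcal P_Q .$$
This identity is a direct computation for Schwartz kernels and extends to $\mathcal Q$ by continuity.

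For $Q\in\mathcal K$ and $F\in L^2(\mathbb R^3,\mathbb R^3)$ set
$$\mathscr E(Q,F)=T(Q)-\frac\alpha2X(Q)+\frac\alpha{8\pi}\|F-4\pi\mathcal P_Q\|_2^2 .$$
We call $(Q,F)$ *$\nu$-admissible* if $\operatorname{div}F=4\pi(\sigma_Q-\nu)$. The Coulomb field has the least $L^2$ norm among fields of given divergence. Therefore
$$\mathcal E^\nu(Q)+\tfrac\alpha2\|\nu\|_{\mathcal C}^2=\min\{\mathscr E(Q,F):\ (Q,F)\ \nu\text{-admissible}\}.\tag{2}$$
Since $\alpha<4/\pi$ and $\|Q\|_*^2\le T(Q)$, every pair, admissible or not, satisfies
$$\mathscr E(Q,F)\gtrsim T(Q)+\|F\|_2^2.\tag{3}$$

### 2.3 The variational inequality

A *minimizing pair* consists of a minimizer $Q$ for $E^\nu(q)$ and the optimal $F$ in (2).

**Lemma 1.** *Let $(Q,F)$ be a minimizing pair. If $(Q_1,F_1)$ is $\nu$-admissible and $(Q_2,F_2)$ is $0$-admissible, then*
$$\mathscr E(Q,F)\le\mathscr E(Q_1,F_1)+\mathscr E(Q_2,F_2)+C\,|q-\mathrm{Tr}_0Q_1-\mathrm{Tr}_0Q_2| .$$

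*Proof.* By (2) it suffices to prove the corresponding inequality for $\mathcal E^\nu$ and $\mathcal E^0$. By continuity we may assume that $Q_1,Q_2$ have compactly supported kernels.

Fix normalised $u_\pm\in C_c^\infty$ with $\beta u_\pm=\pm u_\pm$. For $0\le t\le1$, the state $\pm t|u_\pm\rangle\langle u_\pm|$ has charge $\pm t$ and energy $O(t)$. Finitely many such states supply the missing charge. Translate them and $Q_2$ far from $Q_1$ and from each other. The sum is a state of charge $q$. All cross terms tend to $0$, because translates tend weakly to $0$ in $\mathcal C$ and in the Hilbert space defined by $X$. ∎

## 3 Technical tools

### 3.1 Local energies

For $a\in\mathbb Z^3$ let $\square_a=a+[-1,1]^3$. Fix a smooth partition of unity $\sum_a\varphi_a=1$, made of translates of one nonnegative function, with $\operatorname{supp}\varphi_a\subset\square_a$. The letters $a,c,g$ denote lattice sites. Put
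$$t_a=\|\omega^{1/2}\varphi_a\Gamma^{1/2}\|_2^2,\qquad e_a=t_a+\|\varphi_aF\|_2^2,\qquad N_{ac}(K)=\|\varphi_aK\varphi_c\|_* .$$
The norm $\|\omega^{1/2}\cdot\|_2$ is equivalent to the $H^{3/2}$ norm, so $\sum_ae_a\lesssim T(Q)+\|F\|_2^2$. From $Q^2\le\Gamma$ and $\omega\ge1$ we get
$$N_{ac}(Q)=N_{ca}(Q),\qquad\sum_cN_{ac}(Q)^2\le t_a,\qquad N_{ac}(Q^d)\le\sqrt{t_at_c},\qquad\int\varphi_a^2|\sigma_Q|\le t_a.\tag{4}$$
Replacing $(Q,F)$ by $(\chi Q\chi,\chi^2F)$, with $\|\chi\|_{C^2}\lesssim1$, increases $e_a$ and $N_{ac}$ by at most a constant factor.

**Lemma 2.** *There is $\kappa_0>0$ such that the following holds. Let $u,u'$ be supported in $\square_a,\square_{a'}$. Let the kernels $K,K'$ be supported in $\square_a\times\square_c$ and $\square_{a'}\times\square_{c'}$. Then*
$$\begin{aligned}|\langle u,\omega u'\rangle|&\lesssim e^{-\kappa_0|a-a'|}\|\omega^{1/2}u\|_2\|\omega^{1/2}u'\|_2,\\
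|X(K,K')|&\lesssim(1+|a-c|)^{-1}e^{-\kappa_0(|a-a'|+|c-c'|)}\|K\|_*\|K'\|_*,\\
\|\mathcal P_K\|_{L^2(\square_g)}&\lesssim e^{-\kappa_0(|g-a|+|g-c|)}\|K\|_* .\end{aligned}$$

We take $\kappa_0$ small enough for Lemma 3 as well, and set $\kappa=\kappa_0/30$. For a sequence $(e_a)$, write $\tilde e_g=\sum_ae^{-3\kappa|g-a|}e_a$. By Lemma 2 and (4),
$$\|F-4\pi\mathcal P_Q\|_{L^2(\square_g)}^2\lesssim\tilde e_g.\tag{5}$$
Expanding the square, we deduce that for any $h\in L^2$,
$$\mathscr E(Q,F+h)\le\mathscr E(Q,F)+C\|h\|_2^2+C\sum_ae^{-\kappa\operatorname{dist}(a,\operatorname{supp}h)}e_a.\tag{6}$$

We shall also use a standard consequence of the Neumann problem and Poincaré's inequality.

**(P)** If $u\in L^2$ has mean zero and is supported in a ball of radius $r$, then $u=\operatorname{div}h$ on $\mathbb R^3$. Here $h$ is supported in the same ball, depends linearly on $u$, and satisfies $\|h\|_2\lesssim r\|u\|_2$.

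### 3.2 Linear response of the vacuum

A *weight* is a positive sequence with $w_a\le e^{\kappa|a-c|}w_c$. A real $C^1$ vector field $f$ is *controlled by* weights $w,w'\in\ell^2$ if $w\le1$ and, on each $\square_a$,
$$|f|\lesssim w_a,\qquad|\nabla f|\lesssim w'_a .$$

Let $\mathcal O$ be the Hilbert space of operators anticommuting with $\beta$, with norm $\|b\|_{\mathcal O}^2=\frac12(\|\omega^{1/2}b\|_2^2+\|b\omega^{1/2}\|_2^2)$. For real $f\in L^2$, consider
$$\|b\|_{\mathcal O}^2-\tfrac\alpha2X(b)+\tfrac\alpha{8\pi}\|f-4\pi\mathcal P_b\|_2^2\ \gtrsim\ \|b\|_{\mathcal O}^2+\|f\|_2^2.\tag{7}$$
This has a unique minimizer $b=b[f]$. It is self-adjoint, because (7) is invariant under $b\mapsto b^*$. Put $\mathcal Zf=f-4\pi\mathcal P_{b[f]}$. The Euler–Lagrange equation reads
$$2\operatorname{Re}\mathrm{Tr}(b\,\omega K)-\alpha X(b,K)-\alpha\langle\mathcal Zf,\mathcal P_K\rangle=0\qquad(K=K^*\in\mathcal O).\tag{8}$$

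**Lemma 3.** *There is $z=z(\alpha,\Lambda)>0$ such that, if $f$ is controlled by $w,w'$ and $b=b[f]$, then*
$$\|\omega^{1/2}\varphi_ab\,\varphi_c\|_2\lesssim w_ae^{-\kappa_0|a-c|/2},\qquad\|\mathcal Zf\|_{L^2(\square_a)}\lesssim w_a,\qquad\|\mathcal Zf-zf\|_{L^2(\square_a)}\lesssim w'_a .$$

The number $z$ is the inverse dielectric constant of the sea; compare [CL] for crystals. It plays the role of the renormalisation constant $Z_3$ of [GLS, S2]. Only its positivity matters here.

### 3.3 Cutting a state and shifting its field

Let $\chi_1,\chi_2\ge0$ be smooth, with $\chi_1^2+\chi_2^2=1$ and $\|\chi_j\|_{C^2}\lesssim1$. Let $d(a)$ be the distance from $a$ to $\{\chi_1\chi_2\ne0\}$. We write $a\in\Omega_j$ if $\chi_j=1$ on $\square_a$.

**Lemma 4.** *For any $Q\in\mathcal K$ and $F\in L^2$,*
$$\Big|\mathscr E(Q,F)-\sum_{j=1,2}\mathscr E(\chi_jQ\chi_j,\chi_j^2F)\Big|\lesssim\sum_ae^{-\kappa d(a)}e_a+\sum_{a\in\Omega_2,\ c\in\Omega_1}\frac{N_{ac}(Q)^2}{1+|a-c|}.$$

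**Lemma 5.** *Let $Q\in\mathcal K$ and $F\in L^2$, with local energies $e_a$. Let $f$ be controlled by $w,w'$, and suppose that $(Q,F+f)$ is $\nu$-admissible. Then there is a $\nu$-admissible pair $(Q',F')$ with $\mathrm{Tr}_0Q'=\mathrm{Tr}_0Q$ and*
$$\mathscr E(Q',F')\le\mathscr E(Q,F)+\frac{\alpha z}{8\pi}\big(2\langle F,f\rangle+\|f\|_2^2\big)+C\sum_a\big(w_ae_a+w_a^3+w'_a\sqrt{e_a}+w'_aw_a\big).$$

Every error term here is of higher order than the main term or contains a derivative of $f$. No smallness of $Q$ or $F$ is required.

## 4 Localisation of minimizers in Direct space

In Sections 4 and 5, $(Q,F)$ is a minimizing pair, $\sigma=\sigma_Q$ and $M=|q-Z|$.

**Proposition 6.** *There are $\delta\in(0,\kappa/2]$ and $C_1\ge2$, depending only on $\alpha,\Lambda$, such that for $R\ge C_1(R_\nu+\log(1+\|\nu\|_{\mathcal C}))$,*
$$\sum_a\gamma_ae_a\lesssim M+R,\qquad\text{where }\gamma_a=e^{-\delta(R-|a|)_+}.$$

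*Proof.* **Step 1: a neutral competitor.** Let $r\ge2R_\nu$. Take $\chi_1=1$ on $B_r$ and $\chi_1=0$ outside $B_{r+1}$. Put
$$(Q_j,F_j)=(\chi_jQ\chi_j,\chi_j^2F),\qquad H(r)=\sum_ae^{-\kappa||a|-r|}e_a .$$
Then $\operatorname{div}F_1=4\pi(\sigma_{Q_1}-\nu+\tau)$, with $\tau=\frac1{4\pi}\nabla\chi_1^2\cdot F$. We supply the charge $\tau$ with electrons and positrons placed just outside $B_{r+1}$.

Fix a nonzero $\zeta\in C_c^\infty((-\frac12,\frac12)^3)$ with $0\le\zeta\le1$. For $t\in\mathbb R$, choose the sign and $p_F$ so that the state
$$\pm\zeta\,\mathbf 1(|p|\le p_F)\,\Pi_\pm\,\zeta$$
has charge $t$. Its density $\sigma$ equals $t\zeta^2/\int\zeta^2$. Its kinetic energy is $\lesssim p_F^3(1+p_F^3)\lesssim|t|+t^2$.

To each $a$ with $\varphi_a\tau\ne0$, assign a site $a'$ with $|a'|\ge r+4$ and $|a-a'|\le10$. At each site $a'$ place a translate of the above state, with charge $\sum_{a\mapsto a'}\int\varphi_a\tau$. Call the sum $Q''$. There are $O(r^2)$ sites involved and $\|\varphi_a\tau\|_2^2\lesssim e_a$. Hence
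$$T(Q'')\lesssim H(r)+r\sqrt{H(r)} .$$
Applying (P) once for each $a$ gives a field $h$, supported within a bounded distance of $\partial B_r$, with $\operatorname{div}h=4\pi(\sigma_{Q''}-\tau)$ and $\|h\|_2^2\lesssim H(r)$.

The pair $(Q_1+Q'',F_1+h)$ is $\nu$-admissible. Its field has compact support, so its charge is $Z$. The kinetic energy is additive, and by Lemma 2 and (4) the cross terms in the rest of $\mathscr E$ are $\lesssim H(r)+T(Q'')+\|h\|_2^2$. Lemma 1 now gives
$$\mathscr E(Q,F)\le\mathscr E(Q_1,F_1)+C\big(M+H(r)+r\sqrt{H(r)}\big).$$

**Step 2: the exterior energy.** By (3), $\mathscr E(Q_2,F_2)\gtrsim\sum_{a\in\Omega_2}e_a$. By (4), the last term in Lemma 4 is at most $\sum_{a\in\Omega_2}e_a/(1+d(a))$. The sites with $d(a)$ large are absorbed by the lower bound, and the others contribute $O(H(r))$. Thus
$$\sum_{|a|\ge r}e_a\lesssim M+H(r)+r\sqrt{H(r)}.\tag{9}$$

**Step 3: integration in $r$.** Let $0<\delta\le\kappa/2$ and $\varrho=R/3\ge\max(2/\delta,2R_\nu)$. Define a continuous function $\eta$ by
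$$\eta(r)=\tfrac2{\delta\varrho}e^{\delta(r-2\varrho)/2}\ \text{ for }r\le2\varrho,\qquad\eta'=\tfrac1\varrho\ \text{ on }(2\varrho,3\varrho),\qquad\eta'=0\ \text{ for }r>3\varrho .$$
Then $\eta'\le\min(\delta\eta/2,1/\varrho)$ and $\eta\le2$. Also $\eta(\varrho)^2\le e^{-\delta\varrho}$ and $\eta(|a|)^2\ge\gamma_a$.

Put $\Sigma=\sum_a\eta(|a|)^2e_a$. We have $\int\eta^2H\,dr\lesssim\Sigma$, uniformly in $\delta$. Multiply (9) by $2\eta\eta'$ and integrate over $(\varrho,3\varrho)$. Since $\int_\varrho^{3\varrho}(r\eta')^2dr\lesssim\varrho$, we obtain
$$\Sigma-e^{-\delta\varrho}\sum_ae_a\lesssim M+\delta\Sigma+\sqrt{\varrho\Sigma}.$$
Fix $\delta$ small enough to absorb the term $\delta\Sigma$.

Finally, (3) and Lemma 1 with $Q_1=Q_2=0$ give $\sum_ae_a\lesssim|q|+\|\nu\|_{\mathcal C}^2$. Testing $\nu$ against a cut-off function gives $|Z|\lesssim R_\nu^{1/2}\|\nu\|_{\mathcal C}$. Hence $\sum_ae_a\lesssim M+R_\nu+\|\nu\|_{\mathcal C}^2$, and the claim follows for $C_1$ large. ∎

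## 5 Proof of Theorem 1

Let $0<\varepsilon<1$ be a small number, to be fixed at the end, and set
$$s=\varepsilon M,\qquad R=\varepsilon^2M .$$
Suppose that $M$ is large depending on $\varepsilon$, and that $R$ satisfies the hypothesis of Proposition 6. Then $\sum_a\gamma_ae_a\lesssim M$. We shall reach a contradiction. Constants do not depend on $\varepsilon$ unless written $C_\varepsilon$.

### 5.1 Removing the core

Let $0\le\xi\le1$ vanish on $B_R$ and equal $1$ outside $B_{2R}$, with $|\nabla^k\xi|\lesssim R^{-k}$ for $k=1,2$. Put
$$\mu=\tfrac1{4\pi}\operatorname{div}(\xi F)=\xi\sigma+\tfrac1{4\pi}\nabla\xi\cdot F .$$
The difference between $\mu$ and $\sigma-\nu$ is the divergence of a compactly supported field. With (4), this gives
$$\|\xi F\|_2^2\lesssim M,\qquad\|\mu\|_{\mathcal C}^2\lesssim M,\qquad\|\mu\|_1\lesssim M,\qquad\Big|\int\mu\Big|=M.\tag{10}$$

We have no bound on the energy inside $B_R$, so our variations must vanish there. If $f$ is smooth and divergence-free on $B_{2R}$, then $f=\operatorname{curl}u$ on that ball, with $u(x)=\int_0^1tf(tx)\times x\,dt$. Define
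$$f^\sharp=f-\operatorname{curl}((1-\xi)u)=\xi f+\nabla\xi\times u .$$
This field vanishes on $B_R$, equals $f$ outside $B_{2R}$, and has the same divergence as $f$. On $B_{2R}$,
$$|f^\sharp|\lesssim\sup_{B_{2R}}|f|,\qquad|\nabla f^\sharp|\lesssim\sup_{B_{2R}}\big(|\nabla f|+R^{-1}|f|\big).\tag{11}$$

**Lemma 7.** *The divergence-free part of $\xi F$ equals $\operatorname{curl}Y$, with $\|Y\|_2\lesssim s\sqrt M$.*

*Proof.* We must bound this part in $\dot H^{-1}$. For frequencies above $1/s$ the bound follows from (10). For the others, take a real divergence-free $f$ with $\hat f\in C_c^\infty(B_{1/s})$. Then
$$\|f\|_\infty\lesssim s^{-1/2}\|\nabla f\|_2,\qquad\|\nabla f\|_\infty\lesssim s^{-3/2}\|\nabla f\|_2 .$$

Set $w_a=\sup_xe^{-\kappa|x-a|}|f^\sharp(x)|$, and define $w'_a$ likewise with $\nabla f^\sharp$. Since $f^\sharp=0$ on $B_R$ and $\delta\le\kappa/2$, (11) and the Sobolev embedding give $w_a\lesssim\gamma_a\|f\|_\infty$ and
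$$\sum_a(w'_a/\gamma_a)^2\lesssim\sum_a\sup_{\square_a}|\nabla f^\sharp|^2\lesssim\|\nabla f\|_{H^2}^2+R^3\|\nabla f\|_\infty^2+R\|f\|_\infty^2\lesssim\|\nabla f\|_2^2 .$$
Apply Lemmas 5 and 1 to $\pm tf^\sharp$ and let $t\to0$. As $z>0$, we find
$$|\langle F,f^\sharp\rangle|\lesssim\sum_a\big(w_ae_a+w'_a\sqrt{e_a}\big)\lesssim M\|f\|_\infty+\sqrt M\,\|\nabla f\|_2 .$$
Moreover $|\langle F,f^\sharp-\xi f\rangle|\lesssim R^{3/2}\sqrt M\,\|f\|_\infty$. Since $R\le s$ and $M\le s^3$, we conclude that $|\langle\xi F,f\rangle|\lesssim s\sqrt M\,\|\nabla f\|_2$. ∎

Let $\psi=s^{-3}\psi_1(\cdot/s)$, where $\psi_1$ is a fixed smooth radial probability density supported in $B_1$. Put
$$\mathbf c=\psi*\frac x{|x|^3},\qquad\mathbf k=\frac x{|x|^3}-\mathbf c .$$
We have $|\mathbf c|\lesssim(s+|x|)^{-2}$ and $|\nabla\mathbf c|\lesssim(s+|x|)^{-3}$. By Newton's theorem, $\mathbf k$ is supported in $B_s$. Also $\|\mathbf k\|_1\lesssim s$ and $|\hat{\mathbf k}(p)|\lesssim\min(s,|p|^{-1})$. Therefore
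$$\xi F=G+W,\qquad G=\mathbf c*\mu,\qquad W=\mathbf k*\mu+\operatorname{curl}Y=\sum_{j=1}^3\partial_jY_j,\tag{12}$$
where $\|G\|_2\lesssim\sqrt M$ and $\|Y_j\|_2\lesssim s\sqrt M$.

### 5.2 Cutting along a plane

Fix a smooth function $\Theta$ that increases from $0$ to $\pi/2$ on $[-1,1]$, is constant on either side, and satisfies $\Theta(t)+\Theta(-t)=\pi/2$. For $n\in\mathbb S^2$ and $\ell\in\mathbb R$ set
$$\chi_1=\cos\Theta\Big(\frac{x\cdot n-\ell}s\Big),\qquad\chi_2=\sin\Theta\Big(\frac{x\cdot n-\ell}s\Big),\qquad\theta=\chi_2^2,$$
$$J(n,\ell)=\big\langle\mathbf c*((1-\theta)\mu),\ \mathbf c*(\theta\mu)\big\rangle .$$
Thus $J/4\pi$ is the Coulomb interaction between the two smeared halves of $\mu$.

**Proposition 8.** *For every $n$, $\displaystyle\int_{10s}^\infty J(n,\ell)\,d\ell\le C\sqrt\varepsilon\,M^2+C_\varepsilon M$.*

*Proof.* All $\ell$-integrals in this proof are over $(10s,\infty)$. For such $\ell$, the slab $S=\{|x\cdot n-\ell|\le4s\}$ and the support of $\theta$ are disjoint from $B_{2R}$.

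**Step 1: admissible pairs.** Define
$$h=\mathbf k*(\theta\mu)-\theta\,(\mathbf k*\mu)+\nabla\theta\times Y,\qquad f=\mathbf c*(\theta\mu)-\theta G .$$
By (12),
$$\theta F+h+f=(\mathbf c+\mathbf k)*(\theta\mu)+\operatorname{curl}(\theta Y),$$
whose divergence is $4\pi\theta\sigma$. Both $h$ and $\operatorname{div}f$ are supported in $S$, so $f^\sharp$ is defined. Put
$$Q_j=\chi_jQ\chi_j,\qquad F_1=(1-\theta)F-h,\qquad F_2=\theta F+h .$$
Then $(Q_1,F_1-f^\sharp)$ is $\nu$-admissible and $(Q_2,F_2+f)$ is $0$-admissible. Their charges add up to $q$. Applying Lemma 5 to each pair, and then Lemma 1, gives
$$0\le\mathcal R_{\rm cut}+\mathcal R_{\rm shift}+\frac{\alpha z}{8\pi}I.\tag{13}$$
Here $\mathcal R_{\rm shift}$ is the sum of the two errors from Lemma 5, and
$$\mathcal R_{\rm cut}=\sum_j\mathscr E(Q_j,F_j)-\mathscr E(Q,F),\qquad I=2\langle F_2,f\rangle+\|f\|_2^2-2\langle F_1,f^\sharp\rangle+\|f^\sharp\|_2^2 .$$

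**Step 2: the cutting error.** The first two terms of $h$ together depend only on $\mu$ in $\{|x\cdot n-\ell|\le3s\}$. In them we may thus replace $4\pi\mu$ by $\operatorname{div}F_S$, where $F_S=\mathbf 1_SF$. Write $\theta\operatorname{div}F_S=\operatorname{div}(\theta F_S)-\nabla\theta\cdot F_S$. The bounds on $\mathbf k$ then give $\|h\|_2\lesssim\|F_S\|_2+s^{-1}\|\mathbf 1_SY\|_2$, so that
$$\int\|h\|_2^2\,d\ell\lesssim sM.\tag{14}$$

Now use Lemma 4 and (6). We have $\int e^{-\kappa\operatorname{dist}(a,S)}d\ell\lesssim s\gamma_a$. If $a\in\Omega_2$ and $c\in\Omega_1$, then $|a|\ge R$ and $c\cdot n\le\ell\le a\cdot n$. So the last term of Lemma 4 has integral at most $\sum_{|a|\ge R}t_a\lesssim M$. Altogether, $\mathcal R_{\rm cut}$ is bounded by a function whose $\ell$-integral is $O(sM)=O(\varepsilon M^2)$.

**Step 3: bounds on $f$.** Note that
$$f(x)=\int(\theta(y)-\theta(x))\,\mathbf c(x-y)\,\mu(y)\,dy .$$
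Let $\Xi(x,y)=e^{-D_{xy}/s}$, where $D_{xy}$ is the distance from $\ell$ to the interval with endpoints $x\cdot n$ and $y\cdot n$. Then $|\theta(x)-\theta(y)|\lesssim\Xi(x,y)$ and $\int\Xi\,d\ell\le|x-y|+2s$. Define
$$\Phi(x)=\int\frac{|\mu(y)|\,dy}{(s+|x-y|)^2},\qquad v(x)=\int\frac{\Xi(x,y)|\mu(y)|\,dy}{(s+|x-y|)^2},$$
$$v'(x)=\int\frac{\Xi(x,y)|\mu(y)|\,dy}{(s+|x-y|)^3}+\frac{\Xi(x,x)}s\,\Phi(x).$$
The logarithms of these three functions are $4/s$-Lipschitz. By (10),
$$\begin{gathered}|f|\lesssim v\le\Phi\lesssim M/s^2,\qquad|\nabla f|+|\nabla\theta||f|\lesssim v'\lesssim\Phi/s,\\
\int v\,d\ell\lesssim M/s,\qquad\int v'\,d\ell\lesssim\Phi,\qquad\|\Phi\|_2^2\lesssim M^2/s .\end{gathered}\tag{15}$$
For large $M$, the field $f$ is therefore controlled by $v(a),v'(a)$. By (11), $f^\sharp$ is controlled by
$$w_a=\gamma_av(a),\qquad w'_a=\gamma_a\big(v'(a)+R^{-1}v(0)e^{-\delta(|a|-2R)_+}\big).$$
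These are the weights used in (13).

**Step 4: the shifting error.** The local energies of $(Q_j,F_j)$ are $\lesssim e_a+\|\varphi_ah\|_2^2$, and for $j=2$ they vanish when $|a|<R$. The terms involving $h$ are $\lesssim\|h\|_2^2+\sum_av'(a)^2+Rv(0)^2$, and by (14) and (15) their integral is at most $CsM+C_\varepsilon M$. For the other terms, (15) gives
$$\int\sum_av(a)\gamma_ae_a\,d\ell\lesssim\frac{M^2}s,\qquad\int\sum_av(a)^3d\ell\lesssim\frac{M^3}{s^2},$$
$$\int\sum_av'(a)\big(\gamma_a\sqrt{e_a}+v(a)\big)d\ell\lesssim\frac{M^{3/2}}{s^{1/2}}+\frac{M^2}s .$$
The part of $w'$ containing $v(0)$ contributes at most $C\frac M{sR}\big(R^{3/2}M^{1/2}+R^3M/s^2\big)$. Each of these bounds is at most $C_\varepsilon M$. Hence
$$\int\mathcal R_{\rm shift}\,d\ell\le C\varepsilon M^2+C_\varepsilon M .$$

**Step 5: the main term.** In $I$, replace $f^\sharp$ by $f$ and $F$ by $\xi F$. This changes the integrand only on $B_{2R}$, and involves $F$ only outside $B_R$. The error is $\lesssim v(0)R^{3/2}M^{1/2}+R^3v(0)^2$, whose $\ell$-integral is $O(\varepsilon^2M^2)$.

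Since $\mathbf c*(\theta\mu)=\theta G+f$ and $\mathbf c*((1-\theta)\mu)=(1-\theta)G-f$, the new expression equals
$$-2J+2\int\theta(1-\theta)|G|^2dx+2\langle(2\theta-1)W,f\rangle+4\langle h,f\rangle .$$
The second term has $\ell$-integral $O(sM)$. In the third we integrate by parts, using (12) and (15):
$$\int|\langle(2\theta-1)W,f\rangle|\,d\ell\lesssim\sum_j\|Y_j\|_2\|\Phi\|_2\lesssim\sqrt\varepsilon\,M^2 .$$
For the fourth, $\int\|\mathbf 1_Sf\|_2^2\,d\ell\lesssim s\|\Phi\|_2^2\lesssim M^2$. By (14) and Cauchy–Schwarz, its integral is also $O(\sqrt\varepsilon M^2)$.

Integrating (13) and using $z>0$ proves the proposition. ∎

### 5.3 Averaging over planes

By definition,
$$J=4\pi\iint\theta(x)(1-\theta(y))\,u(x-y)\,\mu(x)\mu(y)\,dx\,dy,\qquad u=\psi*\psi*|\cdot|^{-1}.$$
The function $u$ is smooth and equals $1/|x|$ for $|x|\ge2s$. Next,
$$\int_{\mathbb R}\theta(x)(1-\theta(y))\,d\ell=s\,\lambda\big((x-y)\cdot n/s\big),$$
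where $\lambda$ is a fixed smooth function with $\lambda(t)=\max(t,0)$ for $|t|\ge2$. In particular $J$ is absolutely integrable in $\ell$.

For $|x|\ge2$, the average of $\lambda(x\cdot n)$ over $n$ is $|x|/4+c_0/|x|$, with a constant $c_0$. Writing $dn$ for the normalised measure on $\mathbb S^2$, we get
$$\int_{\mathbb S^2}\int_{\mathbb R}J\,d\ell\,dn=4\pi\iint\Big(\frac14+\Psi\Big(\frac{x-y}s\Big)\Big)\mu(x)\mu(y)\,dx\,dy .$$
Here $\Psi$ is a fixed smooth function equal to $c_0|x|^{-2}$ for $|x|\ge2$. Since $\Psi\in L^2$ and $\Delta\Psi\in L^1$, we have $|\hat\Psi(p)|\lesssim|p|^{-2}$. The $\Psi$ term is therefore $O(s\|\mu\|_{\mathcal C}^2)$. By (10),
$$\int_{\mathbb S^2}\int_{\mathbb R}J\,d\ell\,dn\ge\pi M^2-C\varepsilon M^2.\tag{16}$$

It remains to estimate the planes with $|\ell|\le10s$. We have $|J|\lesssim\sum_j\|\chi_j^2\mu\|_{\mathcal C}^2$. Split this norm at the frequency $\varepsilon^{1/3}/s$. Below it, use $\|\mu\|_1\lesssim M$. Above it, use
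$$4\pi\chi_j^2\mu=\operatorname{div}(\chi_j^2\xi F)-\nabla\chi_j^2\cdot\xi F .$$
The result is
$$|J|\lesssim\varepsilon^{1/3}M^2/s+\varepsilon^{-2/3}M\lesssim\varepsilon^{1/3}M^2/s .$$
So these planes contribute $O(\varepsilon^{1/3}M^2)$ to (16).

Finally $J(-n,-\ell)=J(n,\ell)$. Proposition 8 and (16) yield
$$\pi M^2\le C\varepsilon^{1/3}M^2+C_\varepsilon M .$$
Fix $\varepsilon$ with $C\varepsilon^{1/3}\le1$. The inequality is then false for large $M$. Hence either $M$ is bounded in terms of $\alpha,\Lambda$, or $\varepsilon^2M<C_1(R_\nu+\log(1+\|\nu\|_{\mathcal C}))$. As $R_\nu\ge1$, both cases give (1). ∎

## Appendix A. Estimates

We use complex translations in momentum, as in Combes and Thomas [CT]. The functions $\omega^{1/2}$, $U$ and $U^*(p)=U(-p)$ extend analytically to a tube $|\operatorname{Im}p|\le\kappa_1$, with $\kappa_1>0$ depending on $\Lambda$. In this tube,
$$|\omega|\asymp\langle\operatorname{Re}p\rangle^3,\qquad|U|\lesssim1,\qquad|\nabla U|\lesssim\langle\operatorname{Re}p\rangle^{-1}.$$
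Thus $m$ extends as well, with the bound of §2.2.

For $\mathsf z=(\mathsf z_1,\mathsf z_2)\in\mathbb C^3\times\mathbb C^3$, put $K_{\mathsf z}=e^{i\mathsf z_1\cdot x}Ke^{i\mathsf z_2\cdot x}$. For compactly supported kernels and small $\mathsf z$,
$$(U^*KU)_{\mathsf z}=U^*(p-\mathsf z_1)\,K_{\mathsf z}\,U(p+\mathsf z_2),\qquad e^{i(\mathsf z_1+\mathsf z_2)\cdot x}\mathcal P_K=\mathcal P^{\mathsf z}_{K_{\mathsf z}}.\tag{17}$$
Here $\mathcal P^{\mathsf z}$ is defined with $m(p-\mathsf z_1,p'+\mathsf z_2)$. Similarly, $e^{i\mathsf z_1\cdot x}\omega^{1/2}=\omega^{1/2}(p-\mathsf z_1)e^{i\mathsf z_1\cdot x}$.

### A.1 Proof of Lemma 2

Take $\mathsf z_1,\mathsf z_2$ imaginary, of length $2\kappa_0\le\kappa_1$. If $K$ is supported in $\square_a\times\square_c$, then
$$\|K_{\mathsf z}\|_*\lesssim|e^{i\mathsf z_1\cdot a+i\mathsf z_2\cdot c}|\,\|K\|_*,$$
because smooth compactly supported functions are multipliers of $H^{3/2}$. Choose the directions of $\mathsf z_1,\mathsf z_2$ optimally in (17). This gives the third inequality of the lemma, together with
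$$\|\omega^{1/2}u\|_{L^2(\square_g)}\lesssim e^{-2\kappa_0|g-a|}\|\omega^{1/2}u\|_2,$$
$$\big\||x-y|^{-1/2}U^*KU\big\|_{L^2(\square_g\times\square_{g'})}\lesssim\frac{e^{-2\kappa_0(|g-a|+|g'-c|)}}{(1+|g-g'|)^{1/2}}\|K\|_* .$$
In the last line we used Kato's inequality when $|g-g'|\le10$, and the pointwise bound on $|x-y|^{-1}$ otherwise. Summing over $g,g'$ gives the first two inequalities. ∎

### A.2 Proof of Lemma 3

The minimizer of (7) solves $\mathcal Lb=\frac\alpha2\mathcal P^*f$. Here $\mathcal L:\mathcal O\to\mathcal O'$ is the bounded coercive operator of the quadratic part of (7).

For real $\mathsf z$, the map $b\mapsto b_{\mathsf z}$ commutes with multiplication by $|x-y|^{-1}$ and preserves $\mathcal O$. By (17), conjugating $\mathcal L$ with it only translates the arguments of $\omega$, $U$ and $m$. The conjugated operator $\mathcal L_{\mathsf z}$ therefore extends to a norm-analytic family. It is invertible for $|\mathsf z_j|\le2\kappa_0$ if $\kappa_0$ is small.

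If $f$ is supported in $\square_0$, the equation shows that $\mathsf z\mapsto b_{\mathsf z}$ has an $\mathcal O$-valued analytic extension bounded by $C\|f\|_2$. Testing against compactly supported kernels identifies this extension with $e^{i\mathsf z_1\cdot x}be^{i\mathsf z_2\cdot x}$. By translation invariance, for $f$ supported in $\square_g$,
$$\|\omega^{1/2}\varphi_ab[f]\varphi_c\|_2\lesssim e^{-\kappa_0(|a-g|+|c-g|)}\|f\|_2 .$$
Lemma 2 then gives $\|\mathcal Zf\|_{L^2(\square_a)}\lesssim e^{-\kappa_0|a-g|/2}\|f\|_2$. Writing a general field as $\sum_g\varphi_gf$ proves the first two estimates.

The same decay extends $\mathcal Z$ to bounded fields. The functional (7) is invariant under translations and under rotations acting on space and spinors, so $\mathcal Z$ commutes with both. It therefore maps constant fields to constant fields, and acts on them as a scalar $z$. Now write
$$\mathcal Zf-zf=\mathcal Z(f-f(a))-z(f-f(a)).$$
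The bound $|f(x)-f(a)|\lesssim|x-a|\,e^{\kappa|x-a|}w'_a$ gives the third estimate.

Finally, (8) with $K=b$ shows that the minimum of (7) equals $\frac\alpha{8\pi}\langle f,\mathcal Zf\rangle$. Hence $\langle f,\mathcal Zf\rangle\gtrsim\|f\|_2^2$. Take $f=f_1(\cdot/L)$ with $0\ne f_1\in C_c^\infty$, controlled by $w_a=e^{-|a|/L}$ and $w'=w/L$. The third estimate gives $\|\mathcal Zf-zf\|_2=O(L^{-1})\|f\|_2$. Letting $L\to\infty$ shows that $z>0$. ∎

## Appendix B. Proofs of Section 3.3

### B.1 Proof of Lemma 4

Note that $T(\chi Q\chi)=\|\omega^{1/2}\chi\Gamma^{1/2}\|_2^2$. In each of the three energies, insert
$$\Gamma^{1/2}=\sum_a\varphi_a\Gamma^{1/2},\qquad Q=\sum_{a,c}\varphi_aQ\varphi_c,\qquad F=\sum_a\varphi_aF,$$
and expand. By Lemma 2 and (4), we obtain absolutely convergent sums indexed by tuples of two to four sites. A tuple contained in $\Omega_1$, or contained in $\Omega_2$, contributes equally to $\mathscr E(Q,F)$ and to the sum of the two cut energies.

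Call any other tuple *mixed*. The convex hull of its cubes meets $\{\chi_1\chi_2\ne0\}$. So each of its sites satisfies $d(a)\le\mathrm{diam}+C$, where $\mathrm{diam}$ is the diameter of the tuple.

A kinetic or electrostatic term is bounded by $Ce^{-\kappa_0\mathrm{diam}/2}\sqrt{e_ae_{a'}}$, for two sites $a,a'$ of the tuple. The mixed terms of this kind thus sum to $O(\sum_ae^{-\kappa d(a)}e_a)$.

An exchange term is bounded by
$$C(1+|a-c|)^{-1}e^{-\kappa_0(|a-a'|+|c-c'|)}N_{ac}N_{a'c'} .$$
If the pair $(a,a')$ is mixed, then $e^{-\kappa_0|a-a'|/2}\lesssim e^{-\kappa(d(a)+d(a'))}$. Schur's test and (4) again give $O(\sum_ae^{-\kappa d(a)}e_a)$. The case where $(c,c')$ is mixed is symmetric, since $N_{ac}=N_{ca}$. In the remaining case, $a,a'$ lie in one $\Omega_j$ and $c,c'$ lie in the other. Schur's test then gives the last term in the lemma. ∎

### B.2 Proof of Lemma 5

**Step 1: rotating the sea.** Let $b=b[f]$ and $A=\beta b$. Then $A^*=-A$ and $[A,\Pi_-]=b$. With $P=Q+\Pi_-$ and $0\le u\le1$, put
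$$Q_u=e^{uA}Pe^{-uA}-\Pi_-,\qquad\text{so that}\qquad\dot Q_u=b+[A,Q_u].$$
Since $\omega^{1/2}A$ is Hilbert–Schmidt, $[A,\cdot]$ is bounded on $\mathcal Q$. So $Q_u$ is a smooth path in $\mathcal K$.

We have $\Gamma=\Pi_+P\Pi_++\Pi_-(1-P)\Pi_-$. The local kinetic energy of $Q_u$ is thus
$$t_a(u)=\|\omega^{1/2}\varphi_a\Pi_+e^{uA}P^{1/2}\|_2^2+\|\omega^{1/2}\varphi_a\Pi_-e^{uA}(1-P)^{1/2}\|_2^2 .$$
By Lemma 3, $\|\omega^{1/2}\varphi_a(e^{uA}-1)\|_2\le\|\omega^{1/2}\varphi_aA\|_2\lesssim w_a$. Hence
$$t_a(u)\lesssim t_a+w_a^2.\tag{18}$$

**Step 2: the current.** We have $\dot\sigma_{Q_u}(x)=\int B(x,y)\,dy$, where
$$B(x,y)=\mathrm{tr}\big[A(x,y)Q_u(y,x)-Q_u(x,y)A(y,x)\big]=-B(y,x).$$
Put $r_{ac}(x)=\varphi_a(x)\int B(x,y)\varphi_c(y)\,dy$. Apply Cauchy–Schwarz in $y$, and then the embedding $H^{3/2}\subset L^4$ for Hilbert-space-valued functions of $x$. This gives
$$\|r_{ac}\|_2\lesssim w_ae^{-\kappa_0|a-c|/2}\sqrt{t_a(u)} .$$
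By antisymmetry, $r_{ac}+r_{ca}$ has mean zero. It is supported in a ball of diameter $|a-c|+4$. Apply (P) to each such function and sum. We obtain a field $j_u\in L^2$, depending linearly and continuously on $Q_u$, with
$$\operatorname{div}j_u=\dot\sigma_{Q_u},\qquad\|j_u\|_{L^2(\square_g)}\lesssim w_g\sqrt{\tilde t_g(u)}.\tag{19}$$

Define $F_u=F+uf+4\pi\int_0^uj_{u'}\,du'$, and let $(Q',F')$ be the pair $(Q_u,F_u)$ at $u=1$. It is $\nu$-admissible. Its charge is that of $Q$, since $\int\dot\sigma_{Q_u}=0$. By (18), (19) and $w\le1$, the local energies of $(Q_u,F_u)$ satisfy $e_a(u)\lesssim\tilde e_a+w_a^2$. Therefore
$$\sum_aw_ae_a(u)\lesssim\sum_a\big(w_ae_a+w_a^3\big).\tag{20}$$

**Step 3: the derivative of the energy.** The diagonal part of $\dot Q_u$ is $[A,Q_u^o]$, and $\beta[A,Q_u^o]=bQ_u^o+Q_u^ob$. Thus
$$\tfrac d{du}T(Q_u)=2\operatorname{Re}\mathrm{Tr}(b\,\omega Q_u^o).$$
Differentiate the two other terms of $\mathscr E$ and use (8) with $K=Q_u^o$. All terms that are linear in $Q^o_u$ and involve only $b$ or $\mathcal Zf$ cancel. What remains is
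$$\begin{aligned}\frac d{du}\mathscr E(Q_u,F_u)={}&\frac\alpha{4\pi}\langle F_u,\mathcal Zf\rangle-\alpha X(Q_u^d,b)-\alpha\langle\mathcal P_{Q_u^d},\mathcal Zf\rangle\\&-\alpha X(Q_u,[A,Q_u])+\alpha\big\langle F_u-4\pi\mathcal P_{Q_u},\ j_u-\mathcal P_{[A,Q_u]}\big\rangle .\end{aligned}\tag{21}$$

**Step 4: the errors.** By Lemmas 2 and 3 and the bound on $N_{ac}(Q^d)$ in (4), the second and third terms of (21) are at most
$$C\sum_{a,c}w_ae^{-\kappa_0|a-c|/4}\sqrt{t_a(u)t_c(u)}\lesssim\sum_aw_ae_a(u).$$

Next, $[A,Q_u]=AQ_u+(AQ_u)^*$. Inserting $\sum_g\varphi_g=1$ between $A$ and $Q_u$ and using Lemma 3 gives
$$N_{ac}(AQ_u)\lesssim w_a\sum_ge^{-\kappa_0|a-g|/2}N_{gc}(Q_u).$$
Lemma 2, Schur's test and (4) then show that
$$|X(Q_u,[A,Q_u])|=2|X(Q_u,AQ_u)|\lesssim\sum_aw_ae_a(u),\qquad\|\mathcal P_{[A,Q_u]}\|_{L^2(\square_g)}\lesssim w_g\sqrt{\tilde t_g(u)} .$$
By (5) and (19), the last term of (21) is also $O(\sum_aw_ae_a(u))$.

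For the first term, Lemma 3 together with (18) and (19) gives
$$\big|\langle F_u,\mathcal Zf\rangle-z\langle F+uf,f\rangle\big|\lesssim\sum_aw_a^2\big(\sqrt{\tilde t_a}+w_a\big)+\sum_aw'_a\big(\sqrt{e_a}+w_a\big).$$
Since $w_a^2\sqrt{\tilde t_a}\le w_a\tilde t_a+w_a^3$, this is of the required form. Integrating (21) over $0\le u\le1$ and using (20) proves the lemma. ∎

## Appendix C. Proof of Theorem 2

Let $(Q_n,F_n)$ be a minimizing sequence for $\mathscr E$ among all $\nu$-admissible pairs. By (3) it is bounded. Passing to a subsequence, we may assume that $\omega^{1/2}Q_n$ and $F_n$ converge weakly, and that $\omega^{1/2}\Gamma_n\omega^{1/2}$ converges weakly-$*$ in the trace class. The limit $(Q,F)$ has $Q\in\mathcal K$. It is $\nu$-admissible, because $\omega^{-1/2}\phi\,\omega^{-1/2}$ is compact for $\phi\in C_c^\infty$.

Cut at radius $r$ as in Section 4. The kernels of $\chi_1Q_n\chi_1$ have a fixed compact support and are bounded in $H^{3/2}(\mathbb R^6)$. They therefore converge in $H^{1/2}$, and their exchange terms converge. The other two terms of $\mathscr E$ are weakly lower semicontinuous. Let $\mathcal R_n(r)$ be the right side of Lemma 4. That lemma and (3) give
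$$\inf\mathscr E\ge\mathscr E(\chi_1Q\chi_1,\chi_1^2F)-C\liminf_n\mathcal R_n(r).$$

If $a\in\Omega_2$ and $c\in\Omega_1$, then $|c|\le r\le|a|$. So by (4), $\int_1^\infty\mathcal R_n(r)\,dr$ is bounded uniformly in $n$. By Fatou's lemma, the last term above tends to $0$ along some sequence $r\to\infty$. Thus $(Q,F)$ attains the infimum. By (2), $Q$ is a global minimizer of $\mathcal E^\nu$. It minimizes in its own charge sector, so Theorem 1 applies.

For the lower bound, fix a smooth probability density $\nu_1$ supported in $B_1$, and take $\nu=\varepsilon R_\nu^{-2}\nu_1(\cdot/R_\nu)$. Then $Z=\varepsilon R_\nu$ and $\|\nu\|_{\mathcal C}^2=\varepsilon Z\|\nu_1\|_{\mathcal C}^2$. Comparing with the state $0$ and using (3),
$$|q_0|\le T(Q)\lesssim\mathscr E(Q,F)\le\tfrac\alpha2\|\nu\|_{\mathcal C}^2\lesssim\varepsilon Z .$$
For a fixed small $\varepsilon$ we get $|q_0|\le Z/2$, and hence $|q_0-Z|\ge\varepsilon R_\nu/2$. ∎
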